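# A short proof of partial data uniqueness for magnetic Schrödinger operators with rough potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selim proved that partial Cauchy data on an admissible manifold determine $dA$ and $q$ for $A\in W^{1,n}\cap L^\infty$ and $q\in L^n$. We give a short proof. It uses one elementary Carleman estimate, one family of exact solutions, Liouville's theorem, and the injectivity of the ordinary geodesic ray transform. It also removes three hypotheses: simple connectedness, connectedness of the boundary, and equality of the magnetic potentials on the boundary.

## 1. Introduction

Let $(M_0,g_0)$ be a compact *simple* manifold of dimension $n-1\ge2$. This means that its boundary is strictly convex and each exponential map is a diffeomorphism from its maximal domain onto $M_0$. Put $Z=\mathbb R\times M_0^\circ$, with points $(t,x)$. An *admissible* manifold is a compact smooth domain $M\subset Z$ with a metric $g=c\,(dt^2+g_0)$, where $0<c\in C^\infty(M)$.

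For a complex one-form $A\in (W^{1,n}\cap L^\infty)(M)$ and a complex function $q\in L^n(M)$, set
$$L_{A,q}u=-\Delta u-2i\langle A,du\rangle+\big(i\,d^*A+\langle A,A\rangle+q\big)u,$$
where $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of $g$. Let $\nu$ be the outer unit normal. For open $\Gamma\subset\partial M$, the partial Cauchy data are
$$C^\Gamma_{A,q}=\big\{\big(u|_{\partial M},\,(\partial_\nu u+iA(\nu)u)|_\Gamma\big):u\in H^1(M),\ L_{A,q}u=0\big\}.$$

**Theorem.** *Let $(M,g)$ be admissible, and let $\Gamma\subset\partial M$ be an open neighbourhood of $\{\partial_\nu t\le0\}$. Let $A_1,A_2\in (W^{1,n}\cap L^\infty)(M)$ and $q_1,q_2\in L^n(M)$. If $C^\Gamma_{A_1,q_1}=C^\Gamma_{A_2,q_2}$, then*
$$dA_1=dA_2\quad\text{and}\quad q_1=q_2 .$$
*More precisely, $A_1-A_2=d\phi$ for a Lipschitz function $\phi$ with $e^{i\phi}=1$ on $\partial M$.*

### Previous results

Selim [S, Theorem 1.1] proved that $dA_1=dA_2$ and $q_1=q_2$, assuming in addition that $M$ is simply connected, $\partial M$ is connected, and $A_1=A_2$ on $\partial M$. That theorem extended partial data results in Euclidean space [BU, KSU, DKSjU, KS] and on manifolds [B]. The full data problem on admissible manifolds was treated in [DKSaU, DKS, KU].

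I know of no other proof of Selim's theorem. Selim and Yan [SY] later allowed more general $M_0$, but required Hölder continuous $A$ and continuous $q$. Their proof combines estimates from [S] with the Gaussian beam solutions of [KU].

### What is new

The main contribution is the proof. The table shows what it replaces.

| Step | In [S] and the results it cites | Here |
|---|---|---|
| $H^1$ solvability | A second Carleman estimate, in $H^{-1}$, proved by semiclassical pseudodifferential calculus [KU] | Interior regularity for $\Delta$ (Lemma 2) |
| Rough coefficients | Mollify $A$, then track derivatives through the transport equation in $L^2$, $L^4$, $L^n$, $L^\infty$ | Mollify the amplitude and apply Plancherel's theorem (Lemma 3) |
| Boundary terms | Two families of exact solutions, semiclassical trace and Sobolev inequalities, separate estimates for $A$ and $q$ | One family, and one inequality for both $A$ and $q$ (Proposition 4) |
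| The exponential factor in the integral identity | Deferred to [KU]; the standard method takes holomorphic extensions and logarithms on plane slices [DKSjU, §5] | Liouville's theorem, through identity (6) |
| Integral geometry | Attenuated ray transforms of rough functions and one-forms [DKS, AY] | The ordinary ray transform (Lemma 5) |
| The gauge | Poincaré's lemma for currents and the three extra hypotheses | The Cauchy transform of $A_1-A_2$ is already the gauge |

Several ideas are inherited. Controlling the unmeasured boundary by a Carleman estimate is due to [BU]. Convexified weights are used as in [KSU, DKSjU]. The phase and the form of the amplitudes come from [DKSaU], and the smoothing scale is that of [S]. Identity (6) is a whole-plane version of the argument in [DKSjU, §5] and is related to a lemma of Eskin and Ralston [ER]. The moment induction in Lemma 5 is a form of the device of differentiating at zero attenuation [DKLS, C, KU, SY].

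Beyond textbook analysis, we use one classical result of integral geometry. It is the unattenuated counterpart of the results on which [S] relies, and goes back to Mukhometov and Anikonov–Romanov. The following form is [DPSU, Theorem 5.3] with zero magnetic field, applied to real and imaginary parts.

**Ray transform theorem.** *Let $f$ be an $L^2$ function and $\eta$ an $L^2$ one-form on a simple manifold $M_0$. Suppose that $\int\big(f(\gamma)+\eta(\dot\gamma)\big)\,dr=0$ for almost every unit speed geodesic $\gamma$ joining boundary points. Then $f=0$ and $\eta=dp$ for some $p\in H^1_0(M_0)$.*

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm, taken over $M$ unless stated otherwise. Constants never depend on the large parameter $\tau$.

**Reduction to $c=1$.** Put $\tilde g=dt^2+g_0$, $\sigma=c^{(n-2)/4}$ and $\tilde q=cq+\sigma^{-1}\Delta_{\tilde g}\sigma$. The product rule gives
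$$L^{\tilde g}_{A,\tilde q}(\sigma u)=c\sigma L^g_{A,q}u,\qquad
(\partial_{\tilde\nu}+iA(\tilde\nu))(\sigma u)=c^{1/2}\big[\sigma(\partial_\nu+iA(\nu))u+(\partial_\nu\sigma)u\big].$$
Thus the Cauchy data transform by a map independent of $(A,q)$, and $\tilde q_1-\tilde q_2=c(q_1-q_2)$. From now on we take $g=dt^2+g_0$.

Extend the magnetic potentials to $Z$ in the class $W^{1,n}\cap L^\infty$, and extend the electric potentials by zero. On any compact smooth domain $\Omega\subset Z$, Hölder's inequality and the embedding $H^1\subset L^{2n/(n-2)}$ give
$$\|(L_{A,q}+\Delta)u\|_{L^2(\Omega)}\le C\|u\|_{H^1(\Omega)}. \tag{1}$$

**Green's formula and gauge invariance.** For $u,v\in H^1(M)$ with $\Delta u\in L^2$,
$$\int_M(L_{A,q}u)v+\int_{\partial M}(\partial_\nu u+iA(\nu)u)v=\int_M\big(\langle du+iuA,\,dv-ivA\rangle+quv\big),$$
where the boundary integral is the $H^{-1/2}$–$H^{1/2}$ pairing. In particular, for $w\in H^2\cap H^1_0(M)$ and smooth $v$,
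$$\int_M(L_{A,q}w)v=\int_M w\,L_{-A,q}v-\int_{\partial M}(\partial_\nu w)v. \tag{2}$$

Suppose $A_1-A_2=d\phi$ on $M$, with $\phi$ Lipschitz and $e^{i\phi}=1$ on $\partial M$. The right side of Green's formula is then the same for $(A_1,u,v)$ as for $(A_2,e^{i\phi}u,e^{-i\phi}v)$. Hence $u\mapsto e^{i\phi}u$ is a bijection between solutions that preserves Cauchy data:
$$C^\Gamma_{A_1,q}=C^\Gamma_{A_2,q}. \tag{3}$$

**Coordinates.** Fix $\omega\in\partial M_0$. By simplicity, polar normal coordinates $x=\exp_\omega(r\theta)$ are global on $M_0^\circ$. Here $\theta$ ranges over the open inward hemisphere, which we identify with $\mathbb R^{n-2}$. Put
$$z=t+ir,\qquad D=\partial_t+i\partial_r=2\partial_{\bar z}.$$
The coordinates $(z,\theta)$ identify $Z$ with an open subset of $\mathbb C\times\mathbb R^{n-2}=\mathbb R^n$. Functions with compact support in $Z$ are extended by zero. Integrals over $\mathbb R^n$ use Lebesgue measure, and integrals over $M$ use $dV=J(r,\theta)\,dt\,dr\,d\theta$.

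By the Gauss lemma, $\nabla z=D$, $\langle dz,dz\rangle=0$ and $\Delta z=DJ/J$. Therefore
$$e^{-\tau z}L_{A,q}e^{\tau z}=L_{A,q}-\tau T_A,\qquad T_A=2J^{-1/2}\big(D+iA(D)\big)J^{1/2}. \tag{4}$$
Here $A(D)=A(\partial_t)+iA(\partial_r)$ is a function.

**The Cauchy transform.** For compactly supported $f\in L^2(\mathbb R^n)$, let $Kf\in L^2_{\rm loc}$ be the convolution of $f$ with $1/(2\pi z)$ in the variable $z$. Then $K$ commutes with derivatives, and
$$DKf=f,\qquad \int_{\mathbb R^n} f\,K\psi=-\int_{\mathbb R^n}(Kf)\,\psi\quad(\psi\in C_c^\infty). \tag{5}$$
Also $Kf=0$ for large $|\theta|$. If $f$ is bounded, then $|Kf|\le C/(1+|z|)$. By dominated convergence, if $f_j\to f$ boundedly almost everywhere, with supports in a fixed compact set, then $Kf_j\to Kf$ boundedly almost everywhere.

For bounded, compactly supported $f$ we have
$$K\big(fe^{Kf}\big)=e^{Kf}-1. \tag{6}$$
Indeed, for smooth $f$, both sides have $D$-derivative $fe^{Kf}$ and tend to $0$ as $z\to\infty$. They therefore agree by Liouville's theorem. The general case follows by mollifying $f$.

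## 3. A Carleman estimate and solvability

Write $s_\pm=\max(\pm s,0)$.

**Lemma 1.** *Let $\Omega\subset Z$ be a compact smooth domain. For real $\tau$ with $|\tau|$ large and all $w\in H^2\cap H_0^1(\Omega)$, with norms taken over $\Omega$,*
$$\tau^2\|e^{-\tau t}w\|^2+\int_{\partial\Omega}(\tau\partial_\nu t)_+|e^{-\tau t}\partial_\nu w|^2
\le C\|e^{-\tau t}L_{A,q}w\|^2+C\int_{\partial\Omega}(\tau\partial_\nu t)_-|e^{-\tau t}\partial_\nu w|^2 .$$

*Proof.* Let $\mu\ge1$ be a constant to be chosen. Put
$$\rho=\tau t-\mu t^2/2,\qquad \kappa=\rho'=\tau-\mu t,\qquad v=e^{-\rho}w.$$
Take $|\tau|$ so large that $\kappa^2\ge\mu$ and $\frac12\le\kappa/\tau\le2$ on $\Omega$. We have $e^{-\rho}\Delta w=Sv+Nv$, where
$$S=\Delta+\kappa^2,\qquad N=2\kappa\partial_t-\mu.$$

Set $B=\int_{\partial\Omega}\kappa\,(\partial_\nu t)|\partial_\nu v|^2$. The metric is independent of $t$, and $\nabla v=(\partial_\nu v)\nu$ on $\partial\Omega$. Integration by parts therefore gives
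$$\begin{aligned}
\operatorname{Re}(\Delta v,Nv)&=2B+2\mu\|\partial_tv\|^2-\int_\Omega\kappa\,\partial_t|\nabla v|^2+\mu\|\nabla v\|^2=B+2\mu\|\partial_tv\|^2,\\
\operatorname{Re}(\kappa^2v,Nv)&=\int_\Omega\kappa^3\partial_t|v|^2-\mu\|\kappa v\|^2=2\mu\|\kappa v\|^2,\\
\mu\|\nabla v\|^2&=\mu\|\kappa v\|^2-\mu(Sv,v)\le2\mu\|\kappa v\|^2+\|Sv\|^2 .
\end{aligned}$$
With $E=\|\nabla v\|^2+\|\kappa v\|^2$, it follows that
$$\|e^{-\rho}\Delta w\|^2\ge\|Sv\|^2+4\mu\|\kappa v\|^2+2B\ge\mu E+2B .$$

By (1), the function
$$e^{-\rho}(L_{A,q}+\Delta)w=(L_{A,q}+\Delta)v-2i\kappa A(\partial_t)v$$
has squared norm at most $C_0E$, with $C_0$ independent of $\mu$ and $\tau$. Fixing $\mu=2C_0+1$, we obtain
$$E+2B\le2\|e^{-\rho}L_{A,q}w\|^2.$$
Now split the integrand of $B$ into its positive and negative parts. Since $e^{-\rho}$ is comparable to $e^{-\tau t}$ and $\frac12\le\kappa/\tau\le2$, the lemma follows. ∎

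**Lemma 2.** *For large $\tau>0$ and every $f\in L^2(M)$ there is $R\in H^1(M)$ with*
$$(L_{A,q}-\tau T_A)R=f,\qquad \tau\|R\|+\|R\|_{H^1(M)}\le C\|f\| .$$

*Proof.* Choose $\Omega$ with $M\subset\Omega^\circ$. The transpose of the operator in (4) is
$$Q=e^{\tau z}L_{-A,q}e^{-\tau z}=L_{-A,q}+\tau T_{-A}.$$
For $v\in C_c^\infty(\Omega^\circ)$, Lemma 1 with parameter $-\tau$, and then (1), give
$$\tau\|v\|_{L^2(\Omega)}\le C\|Qv\|_{L^2(\Omega)},\qquad\|(Q+\Delta)v\|_{L^2(\Omega)}\le C\tau\|v\|_{H^1(\Omega)} .$$
By the first inequality and the Hahn–Banach theorem, there is $R\in L^2(\Omega)$ with $\tau\|R\|_{L^2(\Omega)}\le C\|f\|$ and $\int_\Omega R\,Qv=\int_Mfv$ for all such $v$. By the second,
$$\Big|\int_\Omega R\,\Delta v\Big|=\Big|\int_\Omega R\,(Q+\Delta)v-\int_Mfv\Big|\le C\|f\|\,\|v\|_{H^1(\Omega)} .$$
Interior regularity for the Laplacian now gives
$$\|R\|_{H^1(M)}\le C\big(\|\Delta R\|_{H^{-1}(\Omega)}+\|R\|_{L^2(\Omega)}\big)\le C\|f\|. \qquad ∎$$

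## 4. The integral identities

Call $a$ an *amplitude for $A$* if
$$a\in (H^1\cap L^\infty)(\mathbb R^n),\qquad Da\in H^1(\mathbb R^n),\qquad T_Aa=0\ \text{ on }M .$$
For $h\in L^2(\mathbb R^n)$, let $h_\tau$ be its Gaussian mollification, defined by $\widehat{h_\tau}=e^{-|\xi|^2/\tau}\hat h$. Thus $a_\tau$ is smooth, $|a_\tau|\le\|a\|_{L^\infty}$, and $a_\tau\to a$ in $H^1$ as $\tau\to\infty$.

**Lemma 3.** *If $a$ is an amplitude for $A$, then $\|L_{A,q}a_\tau\|+\tau\|T_Aa_\tau\|=o(\tau^{1/2})$.*

*Proof.* Put $s=|\xi|/\sqrt\tau$. The functions $se^{-s^2}$ and $(1-e^{-s^2})/s$ are bounded and tend to $0$ as $s\to0$. So for $h\in H^1(\mathbb R^n)$, Plancherel's theorem and dominated convergence give
$$\|h_\tau\|_{H^2(\mathbb R^n)}=o(\tau^{1/2}),\qquad\|h_\tau-h\|_{L^2(\mathbb R^n)}=o(\tau^{-1/2}).$$
The first estimate and (1) bound $L_{A,q}a_\tau$. The second, applied to $a$ and $Da$, gives
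$$\|T_Aa_\tau\|=\|T_A(a_\tau-a)\|\le C\|(Da)_\tau-Da\|+C\|a_\tau-a\|=o(\tau^{-1/2}).\qquad ∎$$

**Proposition 4.** *Assume the hypotheses of the Theorem, and put $\alpha=A_1-A_2$. Let $a$ be an amplitude for $A_1$ and $b$ an amplitude for $-A_2$. Then*
$$\int_M\alpha(D)\,ab\,dV=0 .$$
*If $\alpha=0$ on $M$, then also $\int_M(q_1-q_2)\,ab\,dV=0$.*

*Proof.* Write $L_j=L_{A_j,q_j}$ and $m=\|\alpha\|_{L^\infty(M)}$. Use Lemma 2 to solve
$$(L_1-\tau T_{A_1})R=-(L_1-\tau T_{A_1})a_\tau,$$
and put $U=a_\tau+R$. Then $u_1=e^{\tau z}U$ solves $L_1u_1=0$. By Lemmas 2 and 3,
$$U\to a\ \text{ in }L^2(M),\qquad\|U\|_{H^1(M)}=o(\tau^{1/2}). \tag{7}$$

By hypothesis, there is a solution of $L_2u_2=0$ with the same partial Cauchy data as $u_1$. The difference $w=u_2-u_1$ lies in $H^1_0(M)$. By (1) we have $\Delta w\in L^2$, so $w\in H^2(M)$. Moreover, $L_2w=(L_1-L_2)u_1=e^{\tau z}G$, where
$$G=(L_1-L_2)U-2i\tau\alpha(D)U,\qquad \|(L_1-L_2)U\|=o(\tau^{1/2}), \tag{8}$$
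by (4), (1) and (7). In particular, $\|G\|\le Cm\tau+o(\tau^{1/2})$.

On $\Gamma$ we have $\partial_\nu w=i\alpha(\nu)u_1$. The trace of $\alpha$ is bounded by $m$, so the trace theorem and (7) give
$$\|e^{-\tau t}\partial_\nu w\|_{L^2(\Gamma)}\le Cm\tau^{1/2}.$$
On the compact set $\partial M\setminus\Gamma$, the function $\partial_\nu t$ has a positive lower bound. Lemma 1, divided by $\tau$, therefore yields
$$\tau^{1/2}\|e^{-\tau t}w\|+\|e^{-\tau t}\partial_\nu w\|_{L^2(\partial M)}\le Cm\tau^{1/2}+o(1). \tag{9}$$

Now apply (2) with the smooth test function $v=e^{-\tau z}b_\tau$:
$$\int_MG\,b_\tau=\int_Me^{-\tau z}w\,\big(L_{-A_2,q_2}+\tau T_{-A_2}\big)b_\tau-\int_{\partial M}e^{-\tau z}(\partial_\nu w)\,b_\tau .$$
By (9), Lemma 3 and the uniform bound on $b_\tau$,
$$\Big|\int_MG\,b_\tau\Big|\le Cm\tau^{1/2}+o(1). \tag{10}$$

Note that $Ub_\tau-ab=(U-a)b_\tau+a(b_\tau-b)\to0$ in $L^2(M)$. Dividing (10) by $\tau$ and using (8) gives the first identity. If $\alpha=0$ on $M$, then $m=0$ and $G=(q_1-q_2)U$. Since $q_1-q_2\in L^2$, inequality (10) gives the second. ∎

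## 5. A compactly supported Cauchy transform is a primitive

We now let $\omega$ vary. Recall that $D$ and $K$ depend on $\omega$.

**Lemma 5.** *Let $\beta$ be an $L^2$ one-form with compact support in $Z$. Suppose that, for every $\omega\in\partial M_0$, the function $\Phi^\omega=K(\beta(D))$ has compact support in $\mathbb R^n$. Then all the $\Phi^\omega$ restrict to the same function $\phi$ on $Z$, and $d\phi=\beta$.*

*Proof.* Write $\beta=f\,dt+\eta$, where $\eta$ is a $t$-dependent one-form on $M_0$. In this proof a subscript $k\ge0$ denotes the moment $\int t^k(\,\cdot\,)\,dt$. Taking moments in $D\Phi^\omega=f+i\eta(\partial_r)$ gives
$$i\partial_r\Phi^\omega_k=f_k+k\Phi^\omega_{k-1}+i\eta_k(\partial_r)\quad\text{on }\mathbb R^{n-1}, \tag{11}$$
where terms with index $-1$ are zero.

We claim that there are functions $p_k\in H^1(M_0)$, compactly supported in $M_0^\circ$ and independent of $\omega$, such that
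$$\Phi_k^\omega=p_k,\qquad f_k=-kp_{k-1},\qquad\eta_k=dp_k. \tag{12}$$
Let $k\ge0$ and assume this for all smaller indices. Integrate (11) in $r$. Since $\Phi_k^\omega$ has compact support,
$$\int\big(f_k+kp_{k-1}+i\eta_k(\partial_r)\big)\,dr=0$$
for every $\omega$ and almost every $\theta$. These are integrals along the geodesics $r\mapsto\exp_\omega(r\theta)$. The ray transform theorem gives $f_k=-kp_{k-1}$ and $\eta_k=dp_k$ with $p_k\in H_0^1(M_0)$.

Since $\eta_k$ vanishes near $\partial M_0$, so does $p_k$. Equation (11) now says that the compactly supported function $\Phi^\omega_k-p_k$ is independent of $r$. It is therefore zero, which proves (12).

A distribution on $Z$ with bounded support in $t$ is determined by its moments, because polynomials are dense in $C^\infty(\mathbb R)$. So the first equation in (12) shows that $\phi=\Phi^\omega|_Z$ is independent of $\omega$. The other two show that $\partial_t\phi=f$ and $d_x\phi=\eta$. ∎

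## 6. Proof of the Theorem

Fix $\omega\in\partial M_0$ and $\psi\in C_c^\infty(\mathbb R^n\setminus M)$. Take $\chi\in C_c^\infty(Z)$ with $0\le\chi\le1$ and $\chi=1$ near $M$. Define
$$a=\chi J^{-1/2}e^{-iK(\chi A_1(D))},\qquad b=\chi J^{-1/2}e^{iK(\chi A_2(D))}\,K\psi . \tag{13}$$

These are amplitudes for $A_1$ and $-A_2$. Indeed, $h=\chi A_j(D)$ and $Kh$ lie in the algebra $H^1_{\rm loc}\cap L^\infty$. Hence so do $e^{\pm iKh}$ and $De^{\pm iKh}=\pm ih\,e^{\pm iKh}$. The remaining factors $\chi J^{-1/2}$ and $\chi J^{-1/2}K\psi$ are in $C_c^\infty$. The equations $T_{A_1}a=T_{-A_2}b=0$ on $M$ follow from (4), since $DK\psi=\psi=0$ there.

**The magnetic potential.** Let $\beta=1_M\alpha$, where $\alpha=A_1-A_2$. Proposition 4 gives
$$\int_{\mathbb R^n}\beta(D)\,e^{-iK(\chi\alpha(D))}\,K\psi=0 .$$
Let $\chi$ decrease pointwise to $1_M$, and put $f=-i\beta(D)$. By dominated convergence, (5) and (6),
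$$0=\int_{\mathbb R^n} fe^{Kf}\,K\psi=\int_{\mathbb R^n}\big(1-e^{Kf}\big)\psi .$$
Since $\psi$ is arbitrary, $\Phi^\omega=K(\beta(D))$ takes values in $2\pi\mathbb Z$ almost everywhere outside $M$. But $|\Phi^\omega|\le C/(1+|z|)$, and $\Phi^\omega=0$ for large $|\theta|$. Hence $\Phi^\omega$ has compact support.

Lemma 5 now gives a function $\phi$ on $Z$ with $d\phi=\beta$ and $e^{i\phi}=1$ almost everywhere on $Z\setminus M$. Since $\beta$ is bounded, $\phi$ is locally Lipschitz. Thus $A_1-A_2=d\phi$ on $M$, and $e^{i\phi}=1$ on $\partial M$ by continuity. In particular, $dA_1=dA_2$.

**The electric potential.** By (3),
$$C^\Gamma_{A_1,q_1}=C^\Gamma_{A_2,q_2}=C^\Gamma_{A_1,q_2}.$$
We may therefore replace $A_2$ by $A_1$ on all of $Z$. Then (13) gives $ab=J^{-1}K\psi$ on $M$. This time put $\beta=1_M(q_1-q_2)\,dt$. The second identity of Proposition 4 and (5) give
$$0=\int_{\mathbb R^n}\beta(D)\,K\psi=-\int_{\mathbb R^n}K(\beta(D))\,\psi .$$
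So $K(\beta(D))$ vanishes outside $M$, for every $\omega$. By Lemma 5, $\beta=d\tilde\phi$ for a function $\tilde\phi$ vanishing on $Z\setminus M$. Since $\beta$ is a multiple of $dt$, the function $\tilde\phi$ is independent of $x$. It vanishes for $x$ near $\partial M_0$, so it is zero. Hence $\beta=0$, that is, $q_1=q_2$. ∎

By (3), the converse of the Theorem also holds. The partial data therefore determine $(A,q)$ exactly up to gauge, whatever the topology of $M$.
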